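\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Gp}{\mathbb{G}_p}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Generic and universal subspaces of quotients of $L_p$]{On generic and universal spaces among subspaces of quotients of $L_p$}
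\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $1<p<\infty$, $p\ne2$, there is a generic subspace of a quotient of $L_p$, that is, a space $\Gp$ whose isometry class is a dense $G_\delta$ set in the Polish space of all separable subspaces of quotients of $L_p$. This answers a question of C\'uth, Dole\v{z}al, Doucha and Kurka. The space $\Gp$ is almost transitive, has the metric approximation property, and is itself a quotient of $L_p$. The proof rests on a lifting theorem: every quotient of $L_p$ is contained in a quotient all of whose isometric embeddings into quotients of $L_p$-spaces are induced by isometries of $L_p$-spaces.

We also prove that $\Gp$ contains an isomorphic copy of every separable subspace of a quotient of $L_p$, whereas no separable member of this class contains isometric copies of all of them.
\end{abstract}

\maketitle

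\section{Introduction}

A Banach space is called a {\it $QSL_p$-space} if it is isometric to a subspace of a quotient of some $L_p(\mu)$. This class goes back to Herz \cite{H71} and Kwapie\'n \cite{K72}. For $p=1$ it consists of all Banach spaces, and for $p=2$ of the Hilbert spaces. C\'uth, Dole\v{z}al, Doucha and Kurka \cite{CDDK1} made the separable Banach spaces into a Polish space, in which the $QSL_p$-spaces form a closed set. A $QSL_p$-space is {\it generic} if its isometry class is comeager in this set. The generic $QSL_2$-space is $\ell_2$, and by \cite[Theorem~4.1]{CDDK1} the generic $QSL_1$-space is the Gurari\u{\i} space. In the last section of \cite{CDDK2} the same authors ask whether a generic $QSL_p$-space exists for the remaining values of $p$.

The obvious candidate is ruled out in \cite[Section~2.2]{CDDK2}: for $p\ne2$ the subspaces of $L_p[0,1]$ are nowhere dense among the $QSL_p$-spaces. C\'uth, de Rancourt and Doucha \cite{CRD} later proved that an isometry class is comeager in its closure exactly when the space is {\it guarded Fra\"iss\'e}. This is a weak form of the homogeneity property that Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite{FLMT} introduced in connection with Mazur's rotation problem. The examples found so far include the Gurari\u{\i} space, the spaces $L_p[0,1]$, many of the spaces $L_p(L_q)$ \cite{CRD}, and certain Orlicz sequence spaces, treated recently by de Rancourt and Fakhoury \cite{RF}. For the function and sequence spaces on this list one starts from a given space and from a rigidity theorem for its isometries. For the class of $QSL_p$-spaces the space has to be constructed.

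Our first main result is that the question has a positive answer for every $p$: there is a generic $QSL_p$-space $\Gp$, and its isometry class is a $G_\delta$ set (Theorem~\ref{generic}). It is characterized by an extension property for finite-dimensional spaces, and may be regarded as a uniformly convex and uniformly smooth analogue of the Gurari\u{\i} space. We show that $\Gp$ is almost transitive, i.e.\ the orbits of its isometry group on the unit sphere are dense, that it has the metric approximation property, and that it is $1$-complemented in every $QSL_p$-space containing it (Theorem~\ref{structure}). It is not isomorphic to a subspace of $L_p[0,1]$ (Corollary~\ref{notLp}).

The main tool is a rigidity theorem for quotients of $L_p$. The extension theorem of Plotkin \cite{P74} and Rudin \cite{R76} can be applied to a surjective isometry between two such quotients by passing to the adjoint, provided that the conjugate exponent is not an even integer. This is not possible for an isometric embedding, whose adjoint is only a quotient map. We prove that after the kernel of a quotient of $L_p$ has been multiplied by two independent signs, every isometric embedding of the new quotient lifts to an isometric embedding of $L_p$-spaces (Theorem~\ref{lifting} and Corollary~\ref{double}). No exponent other than $2$ is exceptional. It follows that $QSL_p$-spaces can be amalgamated over finite-dimensional quotients of this kind. A second construction turns almost isometric embeddings of these quotients into isometric ones (Proposition~\ref{perturb}).

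In the last section we turn to universal spaces. The spaces $\ell_2$ and the Gurari\u{\i} space are isometrically universal for the separable members of their classes. For other values of $p$ the isomorphic and the isometric problem have different answers. Every separable $QSL_p$-space is isomorphic to a subspace of $\Gp$, with a constant depending only on $p$ (Theorem~\ref{universal}), but there is no separable $QSL_p$-space which contains isometric copies of all quotients of $\ell_p$ (Theorem~\ref{nouniversal}). We do not know what happens in between.

\begin{ques}
Does $\Gp$ contain a $(1+\e)$-isomorphic copy of every separable $QSL_p$-space, for every $\e>0$?
\end{ques}

\section{Isometric embeddings of quotients of $L_p$}\label{secrigid}

All Banach spaces are real, and subspaces are closed. We fix $1<p<\infty$, $p\ne2$, and put $q=p/(p-1)$. The letters $K$ and $L$ denote spaces of the form $L_p(\mu)$, the letters $N\subset K$ and $M\subset L$ denote subspaces, and every quotient map is denoted by $\pi$. The class of $QSL_p$-spaces is closed under subspaces and $\ell_p$-sums. It is also closed under ultraproducts, because an ultraproduct of $L_p$-spaces is, as a Banach lattice, an $L_p$-space \cite{H80}, and an ultraproduct of quotient maps is a quotient map. A separable $QSL_p$-space embeds isometrically into a quotient of $L_p[0,1]$, see \cite[Section~2.2]{CDDK2}.

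Let $J\colon L\to L^*=L_q(\mu)$ be the homeomorphism $Jf=|f|^{p-1}\sgn f$. It is additive on disjoint functions. By the equality case of H\"older's inequality,
\begin{equation}\label{holder}
\|\phi\|\le\|f\|^{p-1}\quad\text{and}\quad\la\phi,f\ra=\|f\|^p\qquad\text{imply}\qquad\phi=Jf.
\end{equation}
Given $M\subset L$, we call $f\in L$ {\it minimal} if $\|\pi f\|=\|f\|$. Every coset of $M$ contains exactly one minimal element, and $f$ is minimal if and only if $Jf\in M^\perp$. In particular the sum and the difference of two disjoint minimal functions are minimal.

We shall use the following form of Clarkson's inequalities \cite{L58}. The quantity
\begin{equation}\label{clarkson}
\|a+b\|^p+\|a-b\|^p-2\|a\|^p-2\|b\|^p\qquad(a,b\in L)
\end{equation}
is nonpositive if $p<2$ and nonnegative if $p>2$, and in both cases it vanishes if and only if $a$ and $b$ are disjoint.

\begin{lemma}\label{minimal}
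Let $u\colon K/N\to L/M$ be an isometric embedding. For $f\in K$ let $\Lambda f$ be the minimal element of the coset $u\pi f$.
\begin{enumerate}
\item[(a)] If $f$ is minimal, then $\|\Lambda f\|=\|f\|$ and $\la J\Lambda f,\Lambda g\ra=\la Jf,g\ra$ for all $g\in K$.
\item[(b)] If $f$ and $g$ are minimal and disjoint, then $\Lambda f$ and $\Lambda g$ are disjoint, and $\Lambda(f+g)=\Lambda f+\Lambda g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|\Lambda f\|=\|u\pi f\|=\|f\|$. Since $J\Lambda f\in M^\perp$, the map $g\mapsto\la J\Lambda f,\Lambda g\ra=\la J\Lambda f,u\pi g\ra$ is a linear functional on $K$ of norm at most $\|f\|^{p-1}$. Its value at $f$ is $\|f\|^p$, so \eqref{holder} applies.

(b) Suppose that $p<2$ and put $a=\Lambda f$, $b=\Lambda g$. The functions $f\pm g$ are minimal and $a\pm b\in u\pi(f\pm g)$, so $\|a\pm b\|^p\ge\|f\pm g\|^p=\|a\|^p+\|b\|^p$. Hence \eqref{clarkson} vanishes, and $a$ and $b$ are disjoint.

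If $p>2$, define $a$ and $b$ by $a\pm b=\Lambda(f\pm g)$. Then $\|a\pm b\|^p=\|f\|^p+\|g\|^p$. Also $a\in u\pi f$ and $b\in u\pi g$, so $\|a\|\ge\|f\|$ and $\|b\|\ge\|g\|$. Since \eqref{clarkson} is nonnegative, both inequalities are equalities and \eqref{clarkson} vanishes. Thus again $a=\Lambda f$ and $b=\Lambda g$ are disjoint.

In both cases $\Lambda f+\Lambda g$ is a minimal element of $u\pi(f+g)$.
\end{proof}

We say that an operator $U\colon K\to L$ {\it induces} $u\colon K/N\to L/M$ if $\pi U=u\pi$. The first assertion of the next lemma is a standard consequence of Lamperti's work \cite{L58}.

\begin{lemma}\label{induce}
Let $U\colon K\to L$ be an isometric embedding. Then $U^\circ=JUJ^{-1}$ is a linear isometric embedding of $K^*$ into $L^*$, and the contraction $P_U=(U^\circ)^*$ satisfies $P_UU=I$. The operator $U$ induces an isometric embedding $u\colon K/N\to L/M$ if and only if
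\begin{equation}\label{compatible}
UN\subset M\qquad\text{and}\qquad U^\circ N^\perp\subset M^\perp.
\end{equation}
In this case $P_UM\subset N$, and the spaces $u(K/N)$, $UN$ and $U^\circ N^\perp$ are $1$-complemented in $L/M$, $M$ and $M^\perp$, respectively.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{minimal} with both kernels equal to $\{0\}$. By (b), $U$ preserves disjointness, so $U^\circ(\sum c_j\one_{B_j})=\sum c_jJU\one_{B_j}$ for disjoint sets $B_j$ of finite measure. Thus $U^\circ$ is linear on simple functions. It is continuous and preserves the norm, so it is a linear isometry. By (a), $U^*U^\circ=I$, and hence $P_UU=I$.

If $U$ induces an isometric embedding, then $UN\subset M$ and $U$ maps minimal functions to minimal functions. This is \eqref{compatible}. Conversely, the second inclusion in \eqref{compatible} means that $P_UM\subset N$. So $U$ and $P_U$ induce contractions $u$ and $v$ between the quotients with $vu=I$, and $u$ is isometric. The required projections are $uv$, $UP_U|_M$ and $U^\circ U^*|_{M^\perp}$.
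\end{proof}

\begin{defn}
The quotient $K/N$ is {\it rigid} if every isometric embedding of $K/N$ into any quotient $L/M$ is induced by an isometric embedding of $K$ into $L$.
\end{defn}

This is a property of the pair $(K,N)$, and a rigid quotient is always understood to come with its pair. By Lemma~\ref{induce}, a rigid quotient is $1$-complemented in every $QSL_p$-space which contains it isometrically.

Below, $\{-1,1\}$ carries the uniform probability, and a function on one factor of a product is regarded as a function on the product.

\begin{theorem}\label{lifting}
Let $(\Omega,\mu)$ be a probability space, and let $N$ be a subspace of $L_p(\Omega)$ consisting of functions of mean zero. Let $K=L_p(\Omega\times\{-1,1\})$ and let $r\in K$ be the second coordinate. Then $K/rN$ is rigid.
\end{theorem}

\begin{proof}
Let $u\colon K/rN\to L/M$ be an isometric embedding, where $L=L_p(\lambda)$, and let $\Lambda$ be as in Lemma~\ref{minimal}. Let $\chi=(1+r)/2$ be the indicator of $\Omega\times\{1\}$. Every function in $L_q(\Omega)$ annihilates $rN$, and by the assumption on $N$ so does $r$. Therefore $\chi$, $1-\chi$ and all indicators $\one_B$ of measurable sets $B\subset\Omega$ are minimal.

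Put $f=\Lambda 1$ and $d\nu=|f|^p\,d\lambda$. By Lemma~\ref{minimal}(b), the functions $\Lambda\chi$ and $\Lambda(1-\chi)$ are disjoint and have sum $f$, and the same holds for $\Lambda\one_B$ and $\Lambda\one_{\Omega\setminus B}$. So there are subsets $A$ and $B'$ of the support of $f$ such that
$$\Lambda\chi=f\one_A,\qquad\Lambda\one_B=f\one_{B'}.$$
By the same lemma, $B\mapsto B'$ takes finite disjoint unions to disjoint unions, modulo null sets. By Lemma~\ref{minimal}(a) we have $\nu(B')=\mu(B)$ and
$$\nu(A\cap B')=\la J\Lambda\one_B,\Lambda\chi\ra=\la\one_B,\chi\ra=\tfrac12\mu(B).$$
For $C=(B_1\times\{1\})\cup(B_2\times\{-1\})$ let $\tau C=(B_1'\cap A)\cup(B_2'\setminus A)$. Then $\tau$ preserves measure and finite disjoint unions, so $U\one_C=f\one_{\tau C}$ defines an isometric embedding $U\colon K\to L$. It satisfies $U\chi=\Lambda\chi$ and $U\one_B=\Lambda\one_B$. Thus the subspace $H=\ker(\pi U-u\pi)$ contains $\chi$ and all $\one_B$. We have to show that $H=K$.

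Fix $B$ and let $y=J^{-1}(\chi+\one_B)$. Since $Jy$ annihilates $rN$, the function $y$ is minimal, and $\|\Lambda y\|=\|y\|$. By the linearity of $U^\circ$,
$$JUy=U^\circ\chi+U^\circ\one_B=J\Lambda\chi+J\Lambda\one_B.$$
Lemma~\ref{minimal}(a) now gives
$$\la JUy,\Lambda y\ra=\la\chi+\one_B,y\ra=\|y\|^p.$$
Since $\|JUy\|=\|y\|^{p-1}$, it follows from \eqref{holder} that $Uy=\Lambda y$. Hence $y\in H$. But
$$y=\chi+\one_B+(2^{q-1}-2)\chi\one_B,$$
and $2^{q-1}\ne2$. So $\chi\one_B\in H$. The functions $\one_B$ and $\chi\one_B$ span a dense subspace of $K$, which completes the proof.
\end{proof}

\begin{cor}\label{double}
Let $\Omega$ be a probability space and let $N$ be any subspace of $L_p(\Omega)$. Let $r$ and $s$ be the coordinates on $\{-1,1\}^2$. Then
$$\Delta(\Omega,N)=L_p(\Omega\times\{-1,1\}^2)/rsN$$
is rigid, and $g\mapsto rsg$ induces an isometric embedding of $L_p(\Omega)/N$ into $\Delta(\Omega,N)$.
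\end{cor}

\begin{proof}
Apply Theorem~\ref{lifting} to the subspace $sN$ of $L_p(\Omega\times\{-1,1\})$, whose elements have mean zero. Clearly $\dist(rsg,rsN)=\dist(g,N)$.
\end{proof}

\subsection{Amalgamation}

Let $\cR$ be the set of all nonzero rigid quotients of the form $\ell_p^n/N$, $n\in\bbN$. It contains $\bbR=\ell_p^1/\{0\}$, since every coset has a minimal element. It also contains $\Delta(\Omega,N)$ whenever $\Omega$ is finite. An operator $u$ on a finite-dimensional space will be called a {\it $\delta$-embedding} if
$$e^{-\delta}\|x\|<\|ux\|<e^{\delta}\|x\|\qquad(x\ne0).$$
This is an open condition on $u$.

\begin{lemma}\label{cofinal}
There is a countable set $\cR_0\subset\cR$, containing $\bbR$, such that for every $\delta>0$ every finite-dimensional $QSL_p$-space has a $\delta$-embedding into a member of $\cR_0$.
\end{lemma}

\begin{proof}
Let $E\subset L_p[0,1]/M$ be finite-dimensional. Choose a finite-dimensional $W\subset M^\perp$ such that the natural map $E\to W^*$ is a $\delta/2$-embedding. The conditional expectation $P$ with respect to a sufficiently fine dyadic partition is a $\delta/2$-embedding on $W$. Hence $E$ has a $\delta$-embedding into $(PW)^*$. This is a quotient of some $\ell_p^n$, so by Corollary~\ref{double} it embeds isometrically into a member of $\cR$. Countably many members of $\cR$ suffice, because the Banach-Mazur compacta are separable.
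\end{proof}

We first amalgamate along isometric embeddings. Rigidity reduces this to the usual relatively independent product of measure spaces.

\begin{prop}\label{amalgam}
Let $D\in\cR$ and let $u_j\colon D\to L_j/M_j$, $j=1,2$, be isometric embeddings. Then there are a quotient $L/M$ and isometric embeddings $v_j\colon L_j/M_j\to L/M$ such that $v_1u_1=v_2u_2$.
\end{prop}

\begin{proof}
Let $D=\ell_p^n/N$, and let $U_j\colon\ell_p^n\to L_j$ be isometric embeddings inducing $u_j$. For each $j$ the functions $U_je_1,\dots,U_je_n$ are disjoint and of norm one. Dividing by $U_je_k$ on its support, and changing the measure there accordingly, we may assume that
$$L_j=\big(K_j\oplus L_p(\nu_{j1})\oplus\dots\oplus L_p(\nu_{jn})\big)_p,$$
where $K_j$ is an $L_p$-space, the $\nu_{jk}$ are probability measures, and $U_je_k$ is the constant function $1$ in $L_p(\nu_{jk})$. Then $P_{U_j}f=(\int f\,d\nu_{jk})_{k=1}^n$. Put
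$$L=\big(K_1\oplus K_2\oplus L_p(\nu_{11}\otimes\nu_{21})\oplus\dots\oplus L_p(\nu_{1n}\otimes\nu_{2n})\big)_p,$$
and let $S_j\colon L_j\to L$ be the natural isometric embeddings. We have $S_1U_1=S_2U_2$. Let $M$ be the closure of $S_1M_1+S_2M_2$, and let $v_j$ be the contraction induced by $S_j$. Then $v_1u_1=v_2u_2$.

Let $Q\colon L\to L_1$ be the contraction which is the identity on $K_1$, vanishes on $K_2$, and integrates out the second variable on the other summands. Then $QS_1=I$ and $QS_2=U_1P_{U_2}$. By Lemma~\ref{induce},
$$QS_2M_2\subset U_1N\subset M_1.$$
Thus $QM\subset M_1$, and $Q$ induces a contractive left inverse of $v_1$. So $v_1$ is isometric, and by symmetry so is $v_2$.
\end{proof}

For a Baire category argument we need the same statement for $\delta$-embeddings $u_j$, with $v_j$ still isometric and with $\delta$ independent of the target spaces. A compactness argument gives only the following approximate lifting.

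\begin{lemma}\label{approxlift}
Let $D=\ell_p^n/N\in\cR$ and $\g>0$. There is $\delta>0$ such that for every $\delta$-embedding $u\colon D\to L/M$ there are an isometric embedding $U\colon\ell_p^n\to L$ and operators $A\colon\ell_p^n\to L$ and $B\colon\ell_q^n\to L^*$ with $AN\subset M$, $BN^\perp\subset M^\perp$ and
$$\|\pi U-u\pi\|<\g,\qquad\|A-U\|<\g,\qquad\|B-U^\circ\|<\g.$$
\end{lemma}

\begin{proof}
Otherwise there are $1/i$-embeddings $u_i\colon D\to L_i/M_i$, $i\in\bbN$, for which no such operators exist. All limits below are taken along a free ultrafilter $\mathcal U$. The $u_i$ define an isometric embedding of $D$ into $(L_i/M_i)_{\mathcal U}$, which is a quotient of the $L_p$-space $(L_i)_{\mathcal U}$. By rigidity it is induced by an isometric embedding $U\colon\ell_p^n\to(L_i)_{\mathcal U}$.

Let $(h_{ki})_i$ represent $Ue_k$. Since the $Ue_k$ are disjoint, they are also represented by the functions
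$$\Big(|h_{ki}|-\sum_{l\ne k}|h_{li}|\Big)^+\sgn h_{ki},$$
which for each $i$ are disjoint. Normalizing them we obtain, for $\mathcal U$-almost all $i$, isometric embeddings $U_i\colon\ell_p^n\to L_i$ with $\lim\|\pi U_i-u_i\pi\|=0$. In particular $\lim\dist(U_ix,M_i)=0$ for $x\in N$.

Let $\phi\in N^\perp$ have norm one, and put $x=J^{-1}\phi$. Then $x$ is minimal, so $\lim\|\pi U_ix\|=1$. Hence there are norm one $\psi_i\in M_i^\perp$ with $\lim\la\psi_i,U_ix\ra=1$. Also $\la U_i^\circ\phi,U_ix\ra=1$. The spaces $L_i^*$ have a common modulus of uniform convexity, so $\lim\|U_i^\circ\phi-\psi_i\|=0$.

Take a basis of $\ell_p^n$ containing a basis of $N$. Define $A_i$ by replacing $U_ix$ with its nearest point in $M_i$ for the basis vectors $x\in N$, and leaving the other values unchanged. Define $B_i$ in the same way from $U_i^\circ$, $N^\perp$ and $M_i^\perp$. Then $\lim\|A_i-U_i\|=\lim\|B_i-U_i^\circ\|=0$, contrary to the choice of $u_i$.
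\end{proof}

The operators $A$ and $B$ satisfy the two inclusions in \eqref{compatible}, but they are not related to each other. In the next proof we realize suitable multiples of $A$ and $B$ as the averages of $T$ and $T^\circ$ for a single isometry $T$ into a larger space. This is possible because $J$ is not linear.

\begin{prop}\label{perturb}
Let $D\in\cR$ and $\e>0$. There is $\delta>0$ such that for every $\delta$-embedding $u\colon D\to L/M$ there are a quotient $L'/M'$ of an $L_p$-space and isometric embeddings $w\colon L/M\to L'/M'$ and $v\colon D\to L'/M'$ with $\|v-wu\|<\e$.
\end{prop}

\begin{proof}
Let $D=\ell_p^n/N$ and fix $0<\theta<1$ with $2n\theta^{1/p}<\e/2$. Divide $[1-\theta,1]$ into $3n$ intervals. We choose step functions $\xi_k,\eta_k,\zeta_k$, $1\le k\le n$, supported on different intervals, such that
$$\int\xi_k=\int J\eta_k=\|\zeta_k\|_p=1,\qquad\int J\xi_k=\int\eta_k=\int\zeta_k=\int J\zeta_k=0.$$
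For $\zeta_k$ we take any symmetrically distributed step function of norm one. For the others, consider the function equal to $c>0$ on one third of an interval and to $-1$ on the rest of it. Its integral vanishes only for $c=2$, and the integral of its image under $J$ vanishes only for $c=2^{q-1}\ne2$. Suitable real multiples of these two functions serve as $\eta_k$ and $\xi_k$. Choose $0<\g<\e/2$ so that
\begin{equation}\label{small}
\g^p\|\xi_k\|_p^p+\g^q\|\eta_k\|_p^p\le\theta\qquad(1\le k\le n),
\end{equation}
and let $\delta$ be given by Lemma~\ref{approxlift}.

Given $u$, take $U$, $A$ and $B$ from that lemma and put
$$h_k=Ue_k,\qquad a_k=(1-\theta)(Ae_k-h_k),\qquad b_k=(1-\theta)(Be_k-Jh_k).$$
Then $\|a_k\|<\g$ and $\|J^{-1}b_k\|^p=\|b_k\|^q<\g^q$. In the $L_p$-space $L'=L_p([0,1];L)$ let
$$h_k'=\one_{[0,1-\theta]}\otimes h_k+\xi_k\otimes a_k+\eta_k\otimes J^{-1}b_k+t_k\zeta_k\otimes h_k.$$
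The four terms are disjoint, so by \eqref{small} we can choose $t_k\ge0$ with $\|h_k'\|=1$. The functions $h_1',\dots,h_n'$ are disjoint, so $Te_k=h_k'$ defines an isometric embedding $T\colon\ell_p^n\to L'$. Let $E$ denote integration over $[0,1]$. Since $J$ acts on the four terms separately,
$$Eh_k'=(1-\theta)h_k+a_k,\qquad EJh_k'=(1-\theta)Jh_k+b_k.$$
In other words,
\begin{equation}\label{averages}
ET=(1-\theta)A,\qquad ET^\circ=(1-\theta)B.
\end{equation}

Let $S\colon L\to L'$ be the embedding as constant functions, and let $M'$ be the closure of $SM+TN$. By \eqref{averages}, $EM'\subset M$. Since $E$ is a contraction and $ES=I$, the operator $S$ induces an isometric embedding $w\colon L/M\to L'/M'$. Next, if $\phi\in N^\perp$, $x\in N$ and $m\in M$, then
$$\la T^\circ\phi,Tx\ra=\la\phi,x\ra=0,\qquad\la T^\circ\phi,Sm\ra=(1-\theta)\la B\phi,m\ra=0.$$
So $T^\circ N^\perp\subset(M')^\perp$, and by Lemma~\ref{induce} the operator $T$ induces an isometric embedding $v\colon D\to L'/M'$.

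Finally, $h_k'$ and $Sh_k$ agree on $[0,1-\theta]$, and on the rest of $[0,1]$ each has norm $\theta^{1/p}$. Hence $\|T-SU\|\le2n\theta^{1/p}$, and
$$\|v-wu\|\le\|T-SU\|+\|\pi U-u\pi\|<\e.\qedhere$$
\end{proof}

Applying Proposition~\ref{perturb}, with $\e/2$, to each of two embeddings, and then using Proposition~\ref{amalgam}, we obtain the form of amalgamation that we need.

\begin{theorem}\label{nearamalgam}
For every $D\in\cR$ and $\e>0$ there is $\delta(D,\e)\in(0,\e]$ with the following property. If $u_1$ and $u_2$ are $\delta(D,\e)$-embeddings of $D$ into $QSL_p$-spaces $X_1$ and $X_2$, then there are a $QSL_p$-space $Y$ and isometric embeddings $v_j\colon X_j\to Y$ such that $\|v_1u_1-v_2u_2\|<\e$.
\end{theorem}

\section{The generic $QSL_p$-space}\label{secgeneric}

We recall the coding introduced in \cite{CDDK1}. Let $V$ be the set of rational vectors in $c_{00}$, and let $\mathcal P$ be the Polish space of all seminorms on $c_{00}$, with the topology of pointwise convergence on $V$. Convergence in $\mathcal P$ is uniform on bounded subsets of each $\Span(e_1,\dots,e_m)$. For $\rho\in\mathcal P$ let $X_\rho$ be the completion of $c_{00}/\rho^{-1}(0)$. The set of those $\rho$ for which $X_\rho$ is infinite-dimensional is denoted by $\mathcal P_\infty$, and the set of norms by $\mathcal B$. Both are $G_\delta$ sets. Let
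$$\cQ=\{\rho\in\mathcal P\colon X_\rho\text{ is a $QSL_p$-space}\}.$$
This set is closed, since $\rho_i\to\rho$ implies that $X_\rho$ embeds isometrically into an ultraproduct of the spaces $X_{\rho_i}$.

The passage from an amalgamation property to a generic space follows a known pattern. It was used for the Gurari\u{\i} space in \cite{KS,CDDK1} and developed in general in \cite{FLMT,CRD}. We give the details, because the extension property obtained along the way is needed later.

We fix the numbers $\delta(D,\e)$ of Theorem~\ref{nearamalgam}, and we call an operator on $D\in\cR$ {\it $\e$-admissible} if it is a $\delta(D,\e)$-embedding. In this section $\e$ and $\g$ denote positive rational numbers. Given a family $\cF$ with $\cR_0\subset\cF\subset\cR$, we consider two conditions on a separable Banach space $X$.
\begin{enumerate}
\item[(G1)] For every finite set $S\subset X$ and all $\e,\g$ there are $D\in\cR_0$ and an $\e$-admissible $\g$-embedding $u\colon D\to X$ such that $\dist(x,uD)<\g$ for $x\in S$.
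\item[(G2)$_\cF$] For all $D,F\in\cF$, all $\e,\g$, and all $\e$-admissible $u\colon D\to X$ and $t\colon D\to F$, there is a $\g$-embedding $v\colon F\to X$ such that $\|vt-u\|<\e+\g$.
\end{enumerate}

\begin{prop}\label{baire}
If $\cF$ is countable, then the set of $\rho\in\cQ$ such that $X_\rho$ satisfies {\rm(G1)} and {\rm(G2)}$_\cF$ is a dense $G_\delta$ subset of $\cQ$.
\end{prop}

\begin{proof}
Fix a basis in each member of $\cF$, and call a linear map into $c_{00}$ rational if it takes this basis into $V$. There are countably many rational maps, and for every $\rho$ they give a dense set of operators into $X_\rho$. We shall also use the following remark. If $y_1,\dots,y_m$ are vectors in a separable $QSL_p$-space $Y$, then there is $\sigma\in\cQ$ and an isometry of $X_\sigma$ onto $Y$ taking $e_i$ to $y_i$ for $i\le m$. Indeed, extend $(y_i)$ to a dense sequence and put $\sigma(\sum c_ie_i)=\|\sum c_iy_i\|$.

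It is enough to check (G1) for the sets $S=\{e_1,\dots,e_k\}$. Fix $k$, $\e$ and $\g$. The set of $\rho$ for which the required $D$ and $u$ exist is open, because $u$ may be taken rational and all inequalities are strict. To see that it is dense, let $\rho\in\cQ$, $m\in\bbN$ and $\eta>0$. By Lemma~\ref{cofinal} there is an $\eta$-embedding $w$ of $\Span(e_1,\dots,e_m)\subset X_\rho$ into some $D\in\cR_0$. Apply the remark with $Y=D$ and $y_i=we_i$. The resulting $\sigma$ belongs to our set, since $X_\sigma$ is isometric to $D$. It lies in any given neighborhood of $\rho$ if $m$ is large and $\eta$ is small.

Since $\g$ is arbitrary, it is enough to check (G2)$_\cF$ for rational $u$, and for $t$ in a countable dense set of $\e$-admissible operators. Fix $D,F,\e,\g,t$ and a rational map $u$. Let $O$ be the set of $\rho\in\cQ$ for which $u\colon D\to X_\rho$ is $\e$-admissible, and let $O'$ be the set of $\rho\in\cQ$ for which the required $v$ exists. Both sets are open, so $(\cQ\setminus O)\cup O'$ is a $G_\delta$ set. It is dense once we know that $O$ lies in the closure of $O'$. Let $\rho\in O$. Theorem~\ref{nearamalgam} gives a $QSL_p$-space $Y\supset X_\rho$, which we may take separable, and an isometric embedding $v\colon F\to Y$ with $\|vt-u\|<\e$. Let $m$ be so large that $uD\subset\Span(e_1,\dots,e_m)$, and apply the remark with $y_i=e_i\in X_\rho$. We get $\sigma\in O'$ which agrees with $\rho$ on $\Span(e_1,\dots,e_m)$. Since $m$ can be arbitrarily large, $\rho$ is in the closure of $O'$.

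The proposition now follows from Baire's theorem.
\end{proof}

\begin{prop}\label{backforth}
Let $X$ and $Y$ be separable Banach spaces satisfying {\rm(G1)} and {\rm(G2)}$_\cF$. Let $D\in\cF$ and $\e\le1/2$, and let $u\colon D\to X$ and $w\colon D\to Y$ be $\e$-admissible. Then there is a surjective isometry $g\colon X\to Y$ with $\|gu-w\|\le4\e$.
\end{prop}

\begin{proof}
Put $\e_k=4^{-k}\e$, and let $(x_i)_{i\ge0}$ and $(y_i)_{i\ge0}$ be dense in $X$ and $Y$. Starting from $D_0=D$, $u_0=u$ and $w_0=w$, we construct $D_k\in\cF$ and $\e_k$-admissible operators $u_k\colon D_k\to X$, $w_k\colon D_k\to Y$ and $t_k\colon D_k\to D_{k+1}$ such that
\begin{equation}\label{steps}
\|u_{k+1}t_k-u_k\|+\|w_{k+1}t_k-w_k\|<\e_k+2\e_{k+1}=\tfrac32\e_k.
\end{equation}
We also require that, for all $i\le k$, $\dist(x_i,u_{k+1}D_{k+1})<\e_k$ if $k$ is even, and $\dist(y_i,w_{k+1}D_{k+1})<\e_k$ if $k$ is odd.

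Suppose that $D_k$, $u_k$ and $w_k$ are given and that $k$ is even. Let $S$ consist of $x_0,\dots,x_k$ and the image under $u_k$ of a basis of $D_k$. Applying (G1) to $S$, $\e_{k+1}$ and a small $\g<\e_k$, we obtain $D_{k+1}$ and $u_{k+1}$. There is an operator $t_k\colon D_k\to D_{k+1}$ with $\|u_{k+1}t_k-u_k\|\le c\g$, where $c$ depends only on the basis. Since $u_{k+1}$ is a $\g$-embedding, $\|t_kx\|$ tends to $\|u_kx\|$ as $\g\to0$, uniformly on the unit sphere of $D_k$. So for small $\g$ the operator $t_k$ is $\e_k$-admissible and $c\g<\e_{k+1}$. Now (G2)$_\cF$ for $Y$ gives an $\e_{k+1}$-admissible $w_{k+1}$ with $\|w_{k+1}t_k-w_k\|<\e_k+\e_{k+1}$. For odd $k$ we exchange the roles of $X$ and $Y$.

The products $t_{l-1}\cdots t_k$ have norm at most $\exp(\sum\e_k)<2$. By \eqref{steps} the limits
$$\bar u_k=\lim_l u_lt_{l-1}\cdots t_k,\qquad\bar w_k=\lim_l w_lt_{l-1}\cdots t_k$$
exist, and
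\begin{equation}\label{close}
\|\bar u_k-u_k\|+\|\bar w_k-w_k\|\le3\sum_{l\ge k}\e_l=4\e_k.
\end{equation}
We have $\bar u_{k+1}t_k=\bar u_k$ and $\bar w_{k+1}t_k=\bar w_k$. Moreover
$$\|\bar u_kx\|=\lim_l\|t_{l-1}\cdots t_kx\|=\|\bar w_kx\|\qquad(x\in D_k).$$
Thus $g\bar u_k=\bar w_k$ defines an isometry $g$ between the increasing unions $\bigcup\bar u_kD_k$ and $\bigcup\bar w_kD_k$. These unions are dense, by \eqref{close} and the conditions on $x_i$ and $y_i$. So $g$ extends to an isometry of $X$ onto $Y$, and \eqref{close} for $k=0$ gives the estimate.
\end{proof}

We can now answer the question from \cite{CDDK2}.

\begin{theorem}\label{generic}
Let $1<p<\infty$, $p\ne2$. There is a separable infinite-dimensional $QSL_p$-space $\Gp$ whose isometry class is a dense $G_\delta$ set in each of the spaces $\cQ$, $\cQ\cap\mathcal P_\infty$ and $\cQ\cap\mathcal B$. Up to isometry, it is the only separable Banach space satisfying {\rm(G1)} and {\rm(G2)}$_\cR$.
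\end{theorem}

\begin{proof}
A space satisfying (G1) is nonzero. So by Proposition~\ref{backforth}, with $D=\bbR$, any two separable spaces satisfying (G1) and (G2)$_{\cR_0}$ are isometric. These conditions are invariant under isometries. Hence the dense $G_\delta$ set of Proposition~\ref{baire}, for $\cF=\cR_0$, is exactly one isometry class. Let $\Gp$ be the corresponding space.

Given $D,F\in\cR$, apply Proposition~\ref{baire} to $\cF=\cR_0\cup\{D,F\}$. It provides a space satisfying (G1) and (G2)$_\cF$, and this space must be isometric to $\Gp$. Therefore $\Gp$ satisfies (G2)$_\cR$.

Every $\rho\in\cQ$ is the limit, as $c\downarrow0$, of the norms $(\rho^p+c\|\cdot\|_p^p)^{1/p}\in\cQ$. So $\cQ\cap\mathcal B$ is a dense $G_\delta$ subset of $\cQ$, and its intersection with the isometry class of $\Gp$ is dense in $\cQ$. Since $\mathcal B\subset\mathcal P_\infty$, this proves the remaining assertions.
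\end{proof}

In the terminology of \cite{CRD}, Theorem~\ref{generic} implies that $\Gp$ is a guarded Fra\"iss\'e space. To describe it further we need exact embeddings.

\begin{lemma}\label{chain}
Let $Y$ be the closure of the union of subspaces $D_0\subset D_1\subset\dots$, each isometric to a member of $\cR$. Then $Y$ embeds isometrically into $\Gp$. If $u\colon D_0\to\Gp$ is $\e$-admissible, the embedding $v$ can be chosen so that $\|v|_{D_0}-u\|\le2\e$.
\end{lemma}

\begin{proof}
Put $\e_k=4^{-k}\e$ and $u_0=u$. By (G2)$_\cR$ there are $\e_k$-admissible operators $u_k\colon D_k\to\Gp$ with $\|u_{k+1}|_{D_k}-u_k\|<\e_k+\e_{k+1}$. Their pointwise limit on $\bigcup D_k$ is isometric, and its extension $v$ to $Y$ satisfies the estimate. If no $u$ is given, we place a one-dimensional subspace of $D_0$ at the beginning of the chain.
\end{proof}

\begin{theorem}\label{structure}
The space $\Gp$ has the following properties.
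\begin{enumerate}
\item[(a)] If $D\in\cR$, $\e>0$, and $u,w\colon D\to\Gp$ are isometric embeddings, then there is a surjective isometry $g$ of $\Gp$ with $\|gu-w\|<\e$. In particular, $\Gp$ is almost transitive.
\item[(b)] The identity of $\Gp$ is the strong limit of a sequence of norm one projections of finite rank. In particular, $\Gp$ has the metric approximation property.
\item[(c)] $\Gp$ is $1$-complemented in every $QSL_p$-space containing it isometrically. In particular, $\Gp$ is isometric to a quotient of $L_p[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition~\ref{backforth}, and almost transitivity is the case $D=\bbR$.

By (G1) and Lemma~\ref{chain}, applied to constant chains, there are subspaces $E_k\subset\Gp$, isometric to members of $\cR$, such that $\dist(x,E_k)\to0$ for every $x\in\Gp$. Let $Y\supset\Gp$ be a $QSL_p$-space. By rigidity and Lemma~\ref{induce} there are norm one projections $Q_k$ of $Y$ onto $E_k$. For $x\in\Gp$ we have $\|Q_kx-x\|\le2\dist(x,E_k)\to0$. With $Y=\Gp$ this is (b). Since $\Gp$ is reflexive, the sequence $(Q_k)$ has a cluster point in the weak operator topology, and this is a norm one projection of $Y$ onto $\Gp$. Taking for $Y$ a quotient of $L_p[0,1]$ we obtain the last assertion.
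\end{proof}

\section{Isomorphically and isometrically universal spaces}\label{secuniversal}

By Lemma~\ref{chain}, to embed a space isomorphically into $\Gp$ it is enough to embed it into the closed union of a chain of members of $\cR$. We do this by a variant of the blocking technique of Johnson and Zippin \cite{JZ}, applied in the dual space. For $n\ge1$ let $P_n$ be the conditional expectation on $L_q[0,1]$ with respect to the dyadic intervals of length $2^{-n}$, and let $P_0=0$. Let $\beta$ be the unconditional constant of the Haar basis of $L_q[0,1]$.

\begin{lemma}\label{cut}
Let $W$ be a subspace of $L_q[0,1]$, let $n\ge0$ and $\e>0$. There are $m>n$ and a finite-dimensional $F\subset W$ such that for every $w$ in the unit ball $B_W$ there are $n<l\le m$ and $v\in F$ with
$$P_nv=P_nw\qquad\text{and}\qquad\|v-P_lw\|<\e.$$
\end{lemma}

\begin{proof}
Let $\sigma\colon P_nW\to W$ be a linear right inverse of $P_n|_W$. Given $w_0\in B_W$, choose $l>n$ with $\|w_0-P_lw_0\|<\e$. For $w\in B_W$ put $v=w_0+\sigma P_n(w-w_0)$. Then $P_nv=P_nw$. The map $w\mapsto v-P_lw$ is a constant plus an operator of finite rank, so $\|v-P_lw\|<\e$ for $w$ in a weak neighborhood of $w_0$. Finitely many of these neighborhoods cover the weakly compact set $B_W$. Let $m$ be the largest of the corresponding numbers $l$, and let $F$ be spanned by the corresponding vectors $w_0$ and the range of $\sigma$.
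\end{proof}

\begin{theorem}\label{universal}
Every separable $QSL_p$-space is $(2\beta+1)(\beta+1)$-isomorphic to a subspace of $\Gp$.
\end{theorem}

\begin{proof}
It suffices to consider quotients of $L_p[0,1]$, that is, spaces $W^*$ where $W$ is a subspace of $L_q[0,1]$. Put $n_{-1}=n_0=0$. Using Lemma~\ref{cut} we choose integers $0<n_1<n_2<\dots$ and finite-dimensional subspaces $F_1\subset F_2\subset\dots$ of $W$ such that for all $k\ge1$:
\begin{enumerate}
\item[(i)] for every $w\in B_W$ there are $n_{k-1}<l_k\le n_k$ and $v_k\in F_k$ such that $P_{n_{k-1}}v_k=P_{n_{k-1}}w$ and $\|v_k-P_{l_k}w\|<4^{-k}$;
\item[(ii)] $\|v-P_{n_k}v\|\le4^{-k}\|v\|$ for all $v\in F_k$.
\end{enumerate}
Let $W_k=F_k\cap\ker P_{n_{k-2}}$. For $w_k\in W_k$ we write $z_k=P_{n_k}w_k$. This vector lies in the range of $P_{n_k}-P_{n_{k-2}}$, and by (ii)
\begin{equation}\label{wz}
\|w_k-z_k\|\le2\cdot4^{-k}\|z_k\|.
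\end{equation}
In particular $z_k$ determines $w_k$. Let $\Omega=[0,1]\times\{-1,1\}^{\bbN}$, let $r_1,r_2,\dots$ be the sign coordinates, and let $Z\subset L_q(\Omega)$ be the closed span of all the functions $r_kz_k$, where $w_k\in W_k$ and $k\ge1$. On finite sums define
$$R\Big(\sum r_kz_k\Big)=\sum w_k.$$

We claim that $R$ extends to an operator from $Z$ onto $W$. Let $z=\sum r_kz_k$ be a finite sum. Every subsum is a conditional expectation of $z$, and so has norm at most $\|z\|$. The vectors $z_k$ with even $k$ are disjoint blocks of the Haar basis, so their sum has norm at most $\beta\|z\|$. The same is true for odd $k$. Together with \eqref{wz} this gives $\|R\|\le2\beta+1$.

Now let $w\in B_W$, take $l_k$ and $v_k$ from (i), and put $l_0=0$, $v_0=0$. By (i), $w_k=v_k-v_{k-1}$ belongs to $W_k$. Let $y_k=(P_{l_k}-P_{l_{k-1}})w$. Since $P_{n_k}y_k=y_k$,
$$\sum_k\|z_k-y_k\|\le\sum_k\|w_k-y_k\|\le2\sum_{k\ge1}4^{-k}<1.$$
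The series $\sum r_ky_k$ converges and its sum has norm at most $\beta$. So $z=\sum r_kz_k$ converges in $Z$, $\|z\|\le\beta+1$, and $Rz=\lim v_k=w$. This proves the claim, and shows that $R^*$ is a $(2\beta+1)(\beta+1)$-isomorphism of $W^*$ onto a subspace of $Z^*=L_p(\Omega)/N$, where $N=Z^\perp$.

By Corollary~\ref{double} it remains to embed $\Delta(\Omega,N)$ isometrically into $\Gp$. Let $\Omega_k$ be the finite probability space of atoms of the algebra generated by $r_1,\dots,r_k$ and the dyadic intervals of length $2^{-n_k}$, and let $E_k$ be the corresponding conditional expectation. It fixes $r_jz_j$ for $j\le k$ and annihilates $r_jz_j$ for $j>k$. Thus $E_kZ\subset Z$, and by duality $E_kN\subset N$. Therefore the inclusion of $L_p(\Omega_k\times\{-1,1\}^2)$ into $L_p(\Omega\times\{-1,1\}^2)$ induces a contraction
$$\Delta(\Omega_k,E_kN)\to\Delta(\Omega,N),$$
and $E_k\otimes I$ induces a contractive left inverse of it. So it is an isometric embedding. The ranges of these embeddings increase and have dense union, and their domains belong to $\cR$. Lemma~\ref{chain} completes the proof.
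\end{proof}

\begin{cor}\label{notLp}
The space $\Gp$ is not isomorphic to a subspace of $L_p[0,1]$.
\end{cor}

\begin{proof}
For every $p\ne2$ there is a quotient of $L_p[0,1]$ which is not isomorphic to a subspace of $L_p[0,1]$; see the examples of Johnson in \cite[Section~2.2]{CDDK2}. By Theorem~\ref{universal} it embeds isomorphically into $\Gp$.
\end{proof}

The isomorphic embeddings in Theorem~\ref{universal} cannot be replaced by isometric ones, even if $\Gp$ is replaced by another space. We deduce this from Corollary~\ref{double} and the following theorem of Johnson and Szankowski.

\begin{theorem}[\cite{JS76}, see also \cite{JS09}]\label{JS}
Let $2<t<\infty$. There is no separable Banach space which contains a complemented isomorphic copy of every subspace of $\ell_t$.
\end{theorem}

\begin{theorem}\label{nouniversal}
Let $1<p<\infty$, $p\ne2$. No separable $QSL_p$-space contains an isometric copy of every quotient of $\ell_p$.
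\end{theorem}

\begin{proof}
Otherwise some quotient $L_p[0,1]/M$ has this property. Write $\ell_p=L_p(\Omega)$, where $\Omega$ is a countable probability space, and let $N$ be any subspace of $\ell_p$. The rigid space $\Delta(\Omega,N)$ is again a quotient of $\ell_p$, so it embeds isometrically into $L_p[0,1]/M$. Lifting this embedding and composing with $g\mapsto rsg$, we obtain an isometric embedding $U\colon\ell_p\to L_p[0,1]$ which induces an isometric embedding of $\ell_p/N$ into $L_p[0,1]/M$. By Lemma~\ref{induce}, $N$ is isometric to a complemented subspace of $M$, and $N^\perp$ is isometric to a complemented subspace of $M^\perp$.

As $N$ is arbitrary, the separable space $M$ contains a complemented copy of every subspace of $\ell_p$, and the separable space $M^\perp$ contains a complemented copy of every subspace of $\ell_q$. One of the numbers $p$, $q$ is greater than $2$, which contradicts Theorem~\ref{JS}.
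\end{proof}

\begin{rem}
The same argument identifies spaces which do not embed isometrically into $\Gp$. Let $N^\perp$ be a subspace of $\ell_q$ without the approximation property (see \cite[Theorem~2.d.6]{LT} for $q>2$ and \cite{S78} for $q<2$). Its dual $\ell_p/N$ also fails this property, and is $1$-complemented in every $QSL_p$-space containing $\Delta(\Omega,N)$. So $\Delta(\Omega,N)$ does not embed isometrically into any $QSL_p$-space with the approximation property.
\end{rem}

\begin{rem}
By Lemmas~\ref{cofinal} and~\ref{chain}, every $QSL_p$-space is finitely representable in $\Gp$. An $\omega$-categorical Banach space contains isometrically every separable space that is finitely representable in it \cite[Theorem~9.9]{CRD}, and the Fra\"iss\'e spaces of \cite{FLMT} are $\omega$-categorical \cite{FRV}. Thus, by Theorem~\ref{nouniversal}, $\Gp$ is neither $\omega$-categorical nor Fra\"iss\'e, in contrast with the generic spaces for $p=1$ and $p=2$. Guarded Fra\"iss\'e spaces which are not $\omega$-categorical were found earlier in \cite{RF}, among Orlicz sequence spaces.
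\end{rem}

\end{document}
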